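\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{The product of smooth valuations on manifolds: a direct construction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ce{\mathcal{E}}
\def\cf{\mathcal{F}}
\def\cp{\mathcal{P}}
\def\kp{\mathcal{K}_+}
\def\bn{\mathbf{n}}
\def\bm{\mathbf{m}}
\def\qed{ Q.E.D.\medskip}
\newcommand\supp{\operatorname{supp}}
\newcommand\vol{\operatorname{vol}}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle \setcounter{section}{-1}
\begin{abstract}
Alesker and Fu proved that the smooth valuations on a manifold form,
in a canonical way, a commutative associative topological algebra
whose unit is the Euler characteristic. We give a short elementary
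proof, which does not assume the affine case. It exhibits a commuting
family of operators on valuations for which the Euler characteristic
is a cyclic vector.
\end{abstract}
\tableofcontents

\section{Introduction.}
A basic example of a valuation on convex sets is the functional
$$K\mapsto\mu(K+A)=\int\chi(K\cap(x-A))\,d\mu(x),$$
where $\mu$ is a smooth measure on $\RR^n$, $A$ is a convex body, and
$\chi$ is the Euler characteristic. Starting from these examples,
Alesker \cite{poly}, \cite{part1} defined a product of smooth
valuations on $\RR^n$. His construction rests on the irreducibility
theorem and the Casselman--Wallach theorem. In \cite{part2} he
introduced the space $V^\infty(X)$ of smooth valuations on a manifold
$X$. Alesker and Fu \cite{part3} then showed, using geometric measure
theory, that the affine products in different charts agree. They
obtained a continuous, commutative and associative product on
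$V^\infty(X)$, with unit $\chi$, compatible with restriction to open
subsets.

Later Alesker and Bernig \cite{ab} expressed the product through
differential forms, by means of blow-up spaces. Fu \cite{fu}
interpreted their formula in terms of intersections of sets. He
pointed out that if enough valuations were averages of the functionals
$\chi(\cdot\cap C)$, then the product could be founded on
intersections, and its commutativity would follow from Fubini's
theorem. Faifman and Hofst\"atter \cite{fh} obtained such
presentations on compact manifolds, but their proof uses both
representation theory and the product itself.

In this article we prove the theorem of Alesker and Fu by carrying out
a version of Fu's proposal. In any chart of $X$ consider the operators
$$(T\psi)(P)=\int\psi(P\cap(x-A))\,d\mu(x),$$
together with limits and locally finite sums of their linear
combinations. We prove three facts about them.
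\begin{enumerate}
\item They act continuously on $V^\infty(X)$.
\item Any two of them commute, even if they come from different
charts. This is Fubini's theorem.
\item Every smooth valuation equals $T\chi$ for one of them. This
comes down to the Cauchy--Binet formula.
\end{enumerate}
The product is then $T\chi\cdot T'\chi:=TT'\chi$. Nothing has to be
glued, and no transition map is ever estimated. The affine product is
obtained as a special case. No representation theory is used, and
normal cycles are needed only for manifolds with corners, where they
are piecewise smooth.

Several ingredients have precedents. The integral defining $T$ appears
in \cite{part3}. The first fact is a variant, for translates of a
convex body, of a result of \cite{fu}. Its proof follows the classical
proof of the kinematic formula (\cite{santalo}, III.15.4) and leads to
a formula of Alesker--Bernig type. The use of finitely many ellipsoids
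in the third fact is an idea of Knoerr \cite{kn1} and, independently,
van Handel, from the translation invariant theory. For translation
invariant forms, Lemma \ref{ellipsoids} is essentially contained in
\cite{kn2}. Lemma \ref{unique} is known from \cite{part2}; we prove it
by the method of Bernig and Br\"ocker \cite{bb}, which uses a device of
Rumin \cite{rumin}. All of these ingredients are proved below. Our
contribution is the elementary proof of the third fact on an arbitrary
manifold, and the resulting construction.

Section \ref{background} collects notation and known facts. Section
\ref{cycles} contains two computations with normal cycles. The three
facts above are established in Section \ref{auxiliary}. In Section
\ref{construction} we define the product, derive its properties, and
identify it with the product of \cite{part3}.

\section{Background.}\label{background}
\subsection{Notation.}
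Throughout, $X$ is a second countable smooth manifold of dimension
$n\geq1$, not necessarily compact or orientable. Forms are smooth and
complex valued.

$\bullet$ $\cp(X)$ is the family of compact submanifolds with corners
of $X$.

$\bullet$ $p\colon\PP_X=\PP_+(T^*X)\to X$ is the bundle of cotangent
rays.

$\bullet$ $S\subset\RR^n$ is the unit sphere, oriented as the boundary
of the ball.

$\bullet$ A {\itshape chart} is an open set $U\subset X$ together with
an identification $U=\RR^n$. Over a chart, $\PP_X$ is $\RR^n\times S$,
and smooth measures are $n$-forms.

$\bullet$ $\kp$ is the family of convex bodies in $\RR^n$ with smooth
boundary and positive principal curvatures.

$\bullet$ A fiber bundle is oriented with the base first and the fiber
second. The fiber integral along a projection $r$ satisfies
$\int_Nr_*\beta=\int_{r^{-1}N}\beta$.

\subsection{Some convexity.}\label{convexity}
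We use the following elementary facts (see \cite{schneider}, Section
2.5). Let $A\in\kp$ have support function $h_A$. The map
$\nabla h_A\colon S\to\partial A$ is inverse to the outer Gauss map
$\bn$. Its differential $R_A(u)$ is a positive definite symmetric
operator on $u^\perp$. Since support functions add under Minkowski
addition, for $K,A\in\kp$ we have
\begin{equation}\label{area}
\int_{\partial(K+A)}g(x,\bn(x))\,dx=
\int_Sg(\nabla h_K+\nabla h_A,u)\det(R_K+R_A)\,du.
\end{equation}

At one given $u\in S$, the point $\nabla h_A(u)$ and the positive
definite operator $B=R_A(u)$ can be prescribed arbitrarily. Indeed,
take a translate of the ellipsoid with support function
$tu+e\mapsto\sqrt{t^2+\langle Be,e\rangle}$, $e\in u^\perp$.

Let $f\in C^\infty(S)$ be real, and extend it homogeneously with
degree one. For small $|t|$, the function $h_A+tf$ is the support
function of a body $A_t\in\kp$. The boundary of $K+A_t$ moves with
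normal velocity $f(\bn)$. Hence for smooth $\rho$
\begin{equation}\label{velocity}
\frac{d}{dt}\Big|_0\int_{K+A_t}\rho(x)\,dx=
\int_{\partial(K+A)}\rho(x)f(\bn(x))\,dx.
\end{equation}

\subsection{Some valuation theory.}\label{valuations}
The {\itshape normal cycle} $N(P)\subset\PP_X$ of $P\in\cp(X)$ consists
of the rays of non-zero covectors, at points of $P$, which are
non-positive on the tangent cone of $P$. It is a compact piecewise
smooth Legendrian $(n-1)$-cycle, and it is natural under
diffeomorphisms. In a chart it is oriented like the boundary of a thin
tube around $P$. Its image under $p$ is the boundary of the $n$-chain
defined by $P$.

Let $\Omega(X)$ be the Fr\'echet space of pairs $(\gamma,\omega)$,
where $\gamma$ is an $n$-form on $X$ and $\omega$ is an $(n-1)$-form on
$\PP_X$, both twisted by the orientation bundle of $X$. A
{\itshape smooth valuation} is a function on $\cp(X)$ of the form
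$$[\gamma,\omega](P)=\int_P\gamma+\int_{N(P)}\omega.$$
Thus $V^\infty(X)$ is the quotient of $\Omega(X)$ by a closed subspace,
and is a Fr\'echet space. It contains $\chi$, by Chern's theorem
\cite{chern}. This is now the usual definition. Its equivalence with
the original axiomatic one belongs to the foundations laid in
\cite{part1}, \cite{part2}; see \cite{intgeo}, Section 1.6. The two
topologies agree by the closed graph theorem, since evaluation at each
$P$ is continuous in both.

The rest of this subsection is needed only at the very end, to compare
our product with the existing one. By \cite{part2}, the spaces
$V^\infty(W)$, for $W\subset X$ open, form a sheaf. Moreover a smooth
valuation on $\RR^n$ is determined by its values on convex sets, and
these depend continuously on the set in the Hausdorff metric
(\cite{part2}, Proposition 2.4.10).

The affine product of \cite{part1} is defined as follows. On convex
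sets $K$, each factor is written as a series of terms
\begin{equation}\label{term}
\partial_\lambda\,\mu\Big(K+\sum_{i=1}^j\lambda_iA_i\Big),\qquad
\partial_\lambda:=
\frac{\partial^j}{\partial\lambda_1\cdots\partial\lambda_j}\Big|_0.
\end{equation}
Here $0\leq j\leq n$, $\mu$ is a smooth measure, and $A_i\in\kp$. The
numbers $\|\mu\|_{C^l(Q)}\prod_i\|h_{A_i}\|_{C^l(S)}$ attached to the
terms are required to be summable, for every $l$ and every compact $Q$.
The two series are multiplied termwise, the product of two terms being
\begin{equation}\label{affine}
\partial_\lambda\partial_{\lambda'}\,(\mu\boxtimes\nu)
\Big(\Delta K+\sum_i\lambda_iA_i\times\sum_i\lambda_i'B_i\Big),
\end{equation}
where $\Delta\colon\RR^n\to\RR^n\times\RR^n$ is the diagonal map.

\section{Valuations and normal cycles.}\label{cycles}
In this section we fix a chart $U=\RR^n$ of $X$. Forms with compact
support over $U$ are extended by zero.

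\subsection{Uniqueness.}
\begin{lemma}\label{unique}
Let $\gamma$ and $\omega$ have compact support over $U$. If
$\phi=[\gamma,\omega]$ vanishes on $\kp$, then it vanishes on $\cp(X)$.
\end{lemma}
{\bf Proof.} Let $\alpha=\langle u,dy\rangle$ be the contact form at
$(y,u)\in\RR^n\times S$. On the symplectic space
$\ker\alpha=u^\perp\oplus u^\perp$, multiplication by $d\alpha$ is a
bijection from $(n-2)$-forms to $n$-forms. So there is a compactly
supported form $\xi$ such that $d\omega+p^*\gamma-d\alpha\wedge\xi$ is
divisible by $\alpha$. Replacing $\omega$ by $\omega-\alpha\wedge\xi$
does not change $\phi$, and gives $d\omega+p^*\gamma=\alpha\wedge\tau$
for some $\tau$.

Let $P_t$ be the image of $P\in\cp(X)$ under the flow of a compactly
supported vector field $Z$ on $U$. Let $\tilde Z$ generate the lifted
flow on $\PP_X$. The formulas of Cartan and Stokes give
\begin{equation}\label{variation}
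\frac{d}{dt}\phi(P_t)=\int_{N(P_t)}\iota_{\tilde Z}(d\omega+p^*\gamma)
=\int_{N(P_t)}\langle Z,u\rangle\,\tau.
\end{equation}
If $P=K\in\kp$, then $P_t\in\kp$ for small $t$, and
$\langle Z,u\rangle$ is an arbitrary real smooth function on $N(K)$.
Hence $\tau$ vanishes on $N(K)$. By Subsection \ref{convexity}, at
every point $\tau$ then vanishes on the planes
$\{(Re,e):e\in u^\perp\}$ with $R$ positive definite. This condition is
polynomial in $R$, so it holds for all symmetric $R$. The latter planes
are dense among the Lagrangian subspaces of $\ker\alpha$. Therefore
$\tau$ vanishes on every normal cycle, and (\ref{variation}) is zero
for every $P$.

If $U\subset P$, then $\phi(P)=\phi(D)=0$ for a large ball
$D\subset U$. Otherwise $P$ misses a point of $U$. The flow of a
cut-off radial field centered at this point pushes $P$ off the
supports of the forms, and again $\phi(P)=0$. \qed

\subsection{Averaging over translates of a convex body.}
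Let $E$ be the set of tuples $(y,u,e,\theta,s)$ with $y\in\RR^n$,
orthogonal vectors $u,e\in S$, $\theta\in[0,\pi]$ and $s\in[0,1]$. (It
is empty if $n=1$.) Define smooth maps
$r,a,b\colon E\to\RR^n\times S$ by
$$r=(y,u),\qquad a=(y,v),\qquad b=(y,\,u\cos s\theta+e\sin s\theta),$$
where $v:=u\cos\theta+e\sin\theta$. As $s$ varies, $b$ traces the arc
from $u$ to $v$. The map $r$ is a bundle with compact fibers. We orient
the fibers by the coordinates $(v,s)\in S\times[0,1]$, which are valid
for $0<\theta<\pi$.

Let $\ce=C_c^\infty(\RR^n)\oplus\Omega^n_c(\RR^n\times S)$, with the
usual topology of test forms. For $k=(m,\kappa)\in\ce$ define
$L_k\colon\Omega(X)\to\Omega(X)$ by
\begin{equation}\label{L}
L_k(\gamma,\omega)=\big(m\gamma+p_*(\kappa\wedge\omega),\;
m\omega-r_*(a^*\kappa\wedge b^*\omega)\big).
\end{equation}
This expression is linear and continuous in each of $k$ and
$(\gamma,\omega)$, and it has compact support over $U$. Its value over
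a point $y$ depends only on the values of $k,\gamma,\omega$ over $y$.

For $A\in\kp$ and a compactly supported smooth measure $\mu$ on $U$,
put
$$m(y)=\mu(y+A),\qquad q(y,v)=y+\nabla h_A(-v),\qquad
k(\mu,A)=(m,q^*\mu)\in\ce.$$
Finally, fix Riemannian metrics on $X$ and $\PP_X$, and write
$\|P\|=\vol_nP+\vol_{n-1}N(P)$.

\begin{proposition}\label{average}
Let $P\in\cp(X)$. Then $P\cap(x-A)\in\cp(X)$ for almost all $x$, and
\begin{equation}\label{mass}
\int\|P\cap(x-A)\|\,d|\mu|(x)\leq c\,(1+\|P\|)
\end{equation}
with $c$ independent of $P$. For every $\psi=[\gamma,\omega]$,
\begin{equation}\label{formula}
\int\psi(P\cap(x-A))\,d\mu(x)=[L_{k(\mu,A)}(\gamma,\omega)](P).
\end{equation}
\end{proposition}
{\bf Proof.} Put $C_x=x-A$ and $\kappa=q^*\mu$. Then
$N(C_x)=q^{-1}(x)$. Call $x$ {\itshape good} for $P$ if $\partial C_x$
is transversal to all strata of $P$. The remaining points form the
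image under $q$ of the unit normal bundles of the strata, which have
dimension $n-1$. So the good points form an open set of full measure.
On this set $P\cap C_x$ belongs to $\cp(X)$ and depends smoothly on
$x$.

Let $x$ be good. At $y\in P\cap\partial C_x$, the normal cone of
$P\cap C_x$ is generated by that of $P$ and by the outer normal $v(y)$
of $C_x$. By transversality, $v(y)$ is not in the span of the normal
cone of $P$. Hence $N(P\cap C_x)$ consists of three pieces, which
overlap in null sets. The first two are
$$N_1=N(P)\cap p^{-1}C_x,\qquad N_2=N(C_x)\cap p^{-1}P,$$
oriented like $N(P)$ and $N(C_x)$. The third piece $N_3$ is swept out
by the arcs from $(y,u)$ to $(y,v(y))$, where $(y,u)$ runs over
$\partial N_1=N(P)\cap p^{-1}\partial C_x$. These arcs have disjoint
interiors. Since $N(P\cap C_x)$ is a cycle, the initial face of $N_3$
cancels $\partial N_1$. Thus $N_3$ is oriented as
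$[0,1]\times\partial N_1$. We average the pieces in turn.

(i) We have $y\in C_x$ if and only if $x\in y+A$. Hence
$$\int\Big(\int_{P\cap C_x}\gamma+\int_{N_1}\omega\Big)d\mu(x)
=\int_Pm\gamma+\int_{N(P)}m\omega.$$

(ii) The map $(y,v)\mapsto(q(y,v),v)$ is an orientation preserving
diffeomorphism of $\RR^n\times S$. It takes $N(C_x)$ to
$\{x\}\times S$, also preserving orientation. Hence
$$\int\Big(\int_{N_2}\omega\Big)d\mu(x)
=\int_{p^{-1}P}\kappa\wedge\omega=\int_Pp_*(\kappa\wedge\omega).$$

(iii) Let $Y=r^{-1}N(P)$, and let $Y_x$ be the fiber of
$q\circ a\colon Y\to\RR^n$ over a good point $x$. On $Y_x$ we have
$y\in\partial C_x$ and $v=v(y)\neq\pm u$. So $Y_x$ is identified with
$[0,1]\times\partial N_1$, and $b|_{Y_x}$ is the above parametrization
of $N_3$.

To compare orientations, take a positive basis
$\xi_0,\dots,\xi_{n-2}$ of a tangent space to $N(P)$, with $\xi_0$
pointing out of $N_1$ and the other vectors tangent to $\partial N_1$.
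Take a positive basis $e_1,\dots,e_{n-1}$ of $T_vS$. The basis
$$\xi_0,e_1,\dots,e_{n-1},\partial_s,\xi_1,\dots,\xi_{n-2}$$
has sign $(-1)^n$ in $Y$. The differential of $q\circ a$ sends its
first $n$ vectors to $dp(\xi_0)$ and the vectors $-R_A(-v)e_i$. As
$\langle dp(\xi_0),v\rangle>0$, these form a basis of $\RR^n$ of sign
$(-1)^{n-1}$. The total sign is $-1$, so the coarea formula for forms
gives
$$\int\Big(\int_{N_3}\omega\Big)d\mu(x)
=-\int_Ya^*\kappa\wedge b^*\omega
=-\int_{N(P)}r_*(a^*\kappa\wedge b^*\omega).$$

Adding (i)--(iii) we obtain (\ref{formula}).

It remains to prove (\ref{mass}), which also shows that these integrals
converge absolutely. For $x\in\supp\mu$, the volumes of $P\cap C_x$,
$N_1$ and $N_2$ are at most $c(1+\|P\|)$. All the corresponding fibers
$Y_x$ lie in the compact part $E_0$ of $E$ where $y\in\supp\mu-A$. On
$E_0$ the maps $b$ and $q\circ a$ have bounded derivatives. By the
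coarea formula,
$$\int\vol N_3\,d|\mu|\leq c_1\int\vol Y_x\,d|\mu|
\leq c_2\vol(Y\cap E_0)\leq c_3\vol N(P),$$
with constants independent of $P$. \qed

\section{Auxiliary results.}\label{auxiliary}
\setcounter{subsection}{1}\setcounter{theorem}{0}
Here we introduce the operators and prove the two statements on which
the construction rests, Propositions \ref{commute} and \ref{cyclic}.

For a chart $U$, let $\cf(U)\subset\ce$ be the closed linear span of
all the elements $k(\mu,A)$. Suppose that $[\gamma,\omega]=0$. Then
$[L_k(\gamma,\omega)]=0$ for $k=k(\mu,A)$ by (\ref{formula}), and hence
for all $k\in\cf(U)$. So every $k\in\cf(U)$ defines a continuous
operator
$$T_k\colon V^\infty(X)\to V^\infty(X),\qquad
T_k[\gamma,\omega]=[L_k(\gamma,\omega)].$$
For fixed $\psi$, the valuation $T_k\psi$ depends linearly and
continuously on $k$.

\begin{proposition}\label{commute}
Let $U,U'$ be any two charts, $k\in\cf(U)$ and $k'\in\cf(U')$. Then
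$T_kT_{k'}=T_{k'}T_k$.
\end{proposition}
{\bf Proof.} By linearity and continuity in each of $k$ and $k'$, we
may assume that $k=k(\mu,A)$ and $k'=k(\mu',A')$. Write
$C_x=x-A\subset U$ and $C'_{x'}=x'-A'\subset U'$. By (\ref{formula}),
$$(T_kT_{k'}\psi)(P)=
\int\Big(\int\psi(P\cap C_x\cap C'_{x'})\,d\mu'(x')\Big)d\mu(x).$$
The integrand is continuous on an open set of full measure, namely
where $x$ is good for $P$ and $x'$ is good for $P\cap C_x$. It is
bounded by a constant times $\|P\cap C_x\cap C'_{x'}\|$, which is
integrable by two applications of (\ref{mass}). By Fubini's theorem we
may reverse the order of integration, and this gives
$(T_{k'}T_k\psi)(P)$. \qed

\begin{lemma}\label{minors}
Let $M$ be the space of functions of a positive definite symmetric
$d\times d$ matrix $R$ spanned by the minors of $R$ of all sizes,
including the empty minor $1$. Then $M$ is the span of the functions
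$\det(R+B)$, with $B$ positive definite and symmetric.
\end{lemma}
{\bf Proof.} Let $\bm(R)$ be the vector of all the minors $R_{IJ}$.
Expand $\det(1+RB)$ in the principal minors of $RB$, and use the
Cauchy--Binet formula and the symmetry of $B$. This gives
$$\det B\cdot\det(R+B^{-1})=\det(1+RB)=\sum_{|I|=|J|}R_{IJ}B_{JI}
=\langle\bm(R),\bm(B)\rangle.$$
So the functions in question belong to $M$. Conversely, a real linear
combination of minors has the form $\langle\bm(R),w\rangle$. It does
not change when $w$ is replaced by its orthogonal projection onto the
span of all the vectors $\bm(B)$, since $\bm(R)$ lies in that span.
\qed

\begin{lemma}\label{ellipsoids}
Let $\omega\in\Omega_c^{n-1}(\RR^n\times S)$. There are finitely many
ellipsoids $A_i$ and functions $g_i\in C_c^\infty(\RR^n\times S)$ such
that for all $K\in\kp$
$$\int_{N(K)}\omega=\sum_i\int_{\partial(K+A_i)}g_i(x,\bn(x))\,dx.$$
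\end{lemma}
{\bf Proof.} Near a point $u_0\in S$ choose a positive orthonormal
frame $e_1,\dots,e_{n-1}$ of $u^\perp$, and use it to identify
operators on $u^\perp$ with matrices. By Lemma \ref{minors} with
$d=n-1$, there are ellipsoids $A_i$ such that the functions
$\det(R+R_{A_i}(u))$ form a basis of $M$ for $u=u_0$. They remain a
basis for $u$ in a neighborhood $O$ of $u_0$. By a partition of unity
on $S$ we may assume that $\supp\omega\subset\RR^n\times O$.

The left hand side of the next formula belongs to $M$ as a function of
$R$. Hence
$$\omega_{(y,u)}\big((Re_1,e_1),\dots,(Re_{n-1},e_{n-1})\big)
=\sum_ic_i(y,u)\det(R+R_{A_i}(u)),$$
with unique coefficients $c_i$, which are smooth and supported in
$\supp\omega$. Parametrizing $N(K)$ by $u\mapsto(\nabla h_K(u),u)$, we
get
$$\int_{N(K)}\omega=\sum_i\int_Sc_i(\nabla h_K,u)\det(R_K+R_{A_i})\,du.$$
By (\ref{area}) it suffices to put
$g_i(x,u)=c_i(x-\nabla h_{A_i}(u),u)$. \qed

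\begin{proposition}\label{cyclic}
Let $\gamma$ and $\omega$ have compact support over a chart $U$. Then
$[\gamma,\omega]=T_k\chi$ for some $k\in\cf(U)$.
\end{proposition}
{\bf Proof.} By Lemma \ref{unique} we need equality only on bodies
$K\in\kp$. For these, (\ref{formula}) gives
\begin{equation}\label{chi}
(T_{k(\mu,A)}\chi)(K)=\int\chi(K\cap(x-A))\,d\mu(x)=\mu(K+A).
\end{equation}
As $\varepsilon\to0$, the elements $k(\gamma,\varepsilon A)$ converge
in $\ce$ to $k=(0,p^*\gamma)$. For this $k$ we have
$(T_k\chi)(K)=\int_K\gamma$. By Lemma \ref{ellipsoids} it remains to
find, for given $A\in\kp$ and $g\in C_c^\infty(\RR^n\times S)$, an
element $k\in\cf(U)$ with
\begin{equation}\label{goal}
(T_k\chi)(K)=\int_{\partial(K+A)}g(x,\bn(x))\,dx.
\end{equation}

First let $g(x,u)=\rho(x)f(u)$ with $f$ real, and let $A_t$ have
support function $h_A+tf$. The components of $k(\rho\,dx,A_t)$ are
smooth jointly in $t$ and in their arguments, and their supports lie in
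a fixed compact set. So the derivative
$$\dot k(\rho,f):=\frac{d}{dt}\Big|_0k(\rho\,dx,A_t)$$
exists in $\ce$ and belongs to $\cf(U)$. It satisfies (\ref{goal}), by
(\ref{chi}) and (\ref{velocity}). Its components are
$$\int_{\partial A}\rho(y+z)f(\bn(z))\,dz\quad\mbox{and}\quad
\frac{d}{dt}\Big|_0\big(y+\nabla h_A(-v)+t\nabla f(-v)\big)^*(\rho\,dx).$$
Thus it is supported over $\supp\rho-A$, and
\begin{equation}\label{bound}
\|\dot k(\rho,f)\|_{C^l}\leq c_l\,\|\rho\|_{C^{l+1}}\|f\|_{C^{l+2}}.
\end{equation}

A general $g$ can be expanded in a Fourier series in $x$ on a large
cube. Multiply the series by a cut-off function of $x$, and separate
the real and imaginary parts of the coefficients. We obtain
$g=\sum_j\rho_j(x)f_j(u)$, where the $f_j$ are real, the $\rho_j$ are
supported in one compact set, and
$\sum_j\|\rho_j\|_{C^l}\|f_j\|_{C^l}<\infty$ for every $l$. By
(\ref{bound}) the series $\sum_j\dot k(\rho_j,f_j)$ converges in $\ce$.
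Its sum satisfies (\ref{goal}). \qed

\section{Construction of the product.}\label{construction}
\setcounter{subsection}{1}\setcounter{theorem}{0}
By an {\itshape intersection operator} we mean a sum $T=\sum_jT_{k_j}$,
where $\{U_j\}$ is a locally finite family of charts and
$k_j\in\cf(U_j)$. The sum $\sum_jL_{k_j}$ is locally finite. So $T$ is
a continuous operator on $V^\infty(X)$, and $\sum_jT_{k_j}\psi$
converges to $T\psi$ for each $\psi$. By Proposition \ref{commute} and
continuity, any two intersection operators commute.

Every $\phi\in V^\infty(X)$ equals $T\chi$ for some intersection
operator $T$. To see this, cut the forms representing $\phi$ by a
partition of unity subordinate to a locally finite cover by relatively
compact charts, and apply Proposition \ref{cyclic} to each piece.

For $\phi=T\chi$ and $\psi=T'\chi$ define
\begin{equation}\label{product}
\phi\cdot\psi:=TT'\chi=T\psi=T'\phi.
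\end{equation}
The expression $T\psi$ does not involve $T'$, and $T'\phi$ does not
involve $T$. Hence the product depends only on $\phi$ and $\psi$.

\begin{theorem}\label{main}
The product (\ref{product}) is a continuous bilinear map
$V^\infty(X)\times V^\infty(X)\to V^\infty(X)$. It makes $V^\infty(X)$
a commutative associative algebra with unit $\chi$. It is compatible
with diffeomorphisms and with restriction to open subsets.
\end{theorem}
{\bf Proof.} By (\ref{product}) the product is commutative, it is
linear and continuous in each factor, and $\phi\cdot\chi=T\chi=\phi$. A
separately continuous bilinear map of Fr\'echet spaces is continuous
(\cite{rudin}, Theorem 2.17). If $\eta=T''\chi$, then
$$\phi\cdot(\psi\cdot\eta)=TT'T''\chi=T''TT'\chi
=(\phi\cdot\psi)\cdot\eta.$$
Diffeomorphisms preserve the product, because all charts enter the
definition on an equal footing.

Let $W\subset X$ be open and $P\in\cp(W)$. We must show that
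$\phi\cdot\psi$ and $\phi|_W\cdot\psi|_W$ agree at $P$. By a partition
of unity it suffices to treat two cases. In the first, the forms
representing $\phi$ vanish over a neighborhood of $P$. Each of the two
products is obtained by applying an intersection operator to $\phi$ or
to $\phi|_W$, so both vanish at $P$ by (\ref{L}). In the second case,
the forms have compact support over a chart $U\subset W$, so that
$\phi=T_k\chi$ with $k\in\cf(U)$. The same $k$ defines an operator
$T_k^W$ on $V^\infty(W)$, and by (\ref{L}) restriction to $W$
intertwines $T_k$ and $T_k^W$. Thus $\phi|_W=T^W_k\chi$, and
$(\phi\cdot\psi)|_W=T_k^W(\psi|_W)=\phi|_W\cdot\psi|_W$. \qed

\begin{proposition}\label{compare}
For $X=\RR^n$, the product (\ref{product}) is the affine product of
\cite{part1}.
\end{proposition}
{\bf Proof.} Let $\mu$ be a smooth measure, and let $\beta$ be its
primitive given by the radial homotopy formula. For real
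$h\in C^\infty(S)$ put
$$\mu_h=[0,F_h^*\beta],\qquad F_h(y,u)=y+\nabla h(u).$$
Let each of $A,B$ be a body in $\kp$ or the point $0$. Then
$\mu_{h_A}(K)=\mu(K+A)$, by Stokes' theorem for $K\in\kp$ and by
continuity for all convex $K$. If $\mu$ has compact support and
$A\in\kp$, then $\mu_{h_A}=T_{k(\mu,A)}\chi$ by (\ref{chi}). So for
$K\in\kp$, formula (\ref{formula}) and Fubini's theorem give
\begin{equation}\label{generators}
(\mu_{h_A}\cdot\nu_{h_B})(K)=\int\nu\big((K\cap(x-A))+B\big)\,d\mu(x)
=(\mu\boxtimes\nu)(\Delta K+A\times B).
\end{equation}
By continuity, the two outer terms agree also for arbitrary $\mu$, and
for $A=\{0\}$.

For $h=\sum_i\lambda_ih_{A_i}$, the map $\lambda\mapsto\mu_h$ is smooth
with values in $V^\infty(\RR^n)$, and $\partial_\lambda\mu_h$ is the
term (\ref{term}). Our product is bilinear and continuous, so we may
differentiate (\ref{generators}). This shows that the product of two
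such terms is (\ref{affine}). Finally, $\partial_\lambda F_h^*\beta$ is
a multilinear differential expression in $\beta$ and the $h_{A_i}$.
Hence every continuous seminorm of $\partial_\lambda\mu_h$ is at most
$c\|\mu\|_{C^l(Q)}\prod_i\|h_{A_i}\|_{C^l(S)}$, for suitable $c,l,Q$.
The series of Subsection \ref{valuations} therefore converge absolutely
in $V^\infty(\RR^n)$, and our product may be computed termwise. \qed

A section of a sheaf is determined by its restrictions to charts. So
Theorem \ref{main} and Proposition \ref{compare} give the result of
\cite{part3} in full.

\begin{corollary}
The affine products in the charts of $X$ agree on overlaps, and
(\ref{product}) is the unique product on $V^\infty(X)$ which restricts
to them. With this product, $W\mapsto V^\infty(W)$ is a sheaf of
commutative associative topological algebras with unit $\chi$.
\end{corollary}

\end{document}
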